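\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}
\newenvironment{proof}[1][]{\par\medskip\noindent{\bf Proof#1.} }{\hfill$\blacksquare$\par\medskip}
\newenvironment{proofsketch}{\par\noindent{\bf Proof Sketch.} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Kd}{K^{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Opt}{\mathit{Opt}}

\begin{document}

\title{Strategyproof Allocation under Convex Constraints\\ and the mini-Sum-of-Squares Objective}
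\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner allocates amounts to $n$ strategic agents, subject to arbitrary convex packing constraints and without payments. Each agent has a private ideal amount, and her cost is her distance from it. The planner wants to minimize the sum of squared distances (\emph{miniSOS}). Strategyproof (SP) mechanisms with a dimension-free approximation ratio for this objective are known for a single facility and for linear regression. For general convex constraints, the best known ratio is $n$.

We show that every convex packing problem has a randomized SP mechanism whose ratio is at most an absolute constant. The constant depends neither on the number of agents nor on the number or shape of the constraints, and every realized allocation is feasible. The mechanism perturbs each report by a gamble whose stake is set by a convex program. It then projects onto the feasible set and withholds part of the result. Randomization is essential: already for one divisible good, the optimal deterministic ratio is exactly $n$, while no randomized mechanism has ratio below $2-6/n$.
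\end{abstract}

\section{Introduction}

Many collective decisions have the following form. A planner picks a point $\by$ from a public convex set $K\subseteq\R^n$. Agent $i$ cares only about the coordinate $y_i$, and wants it close to a private ideal value $x_i$. If $K$ is the line $y_1=\dots=y_n$, the planner is locating a facility. If $K$ is a linear subspace, the planner is fitting a linear regression. If $K$ is given by capacities, the planner is dividing stock among stores or bandwidth among the users of a network, where both a shortage and a surplus are costly.

The least-squares answer is to project $\bx$ onto $K$. This rule rewards exaggeration. Following Procaccia and Tennenholtz~\cite{PT}, one therefore asks how well the sum of squared distances (the \emph{miniSOS} objective) can be approximated by a \emph{strategyproof} (SP) mechanism, under which no agent gains by misreporting. Two lines of work bear on this question.

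The first describes SP mechanisms for particular sets $K$. Moulin~\cite{Moulin} did so for a facility on a line, and Sprumont~\cite{Sprumont} for the division of one good; see Bochet, \.{I}lk{\i}l{\i}\c{c} and Moulin~\cite{BIM} for an extension to networks. Dekel, Fischer and Procaccia~\cite{DFP} found a mechanism that is SP for \emph{every} convex $K$: minimize the sum of distances, and break ties by a strictly convex norm. Its miniSOS ratio is at most $n$, by the comparison between the $1$-norm and the $2$-norm.

The second line seeks good ratios for miniSOS itself. For a facility on a line, Feldman and Wilf~\cite{FW} proved that the optimal ratio is $2$ for deterministic mechanisms and $3/2$ for randomized ones. Chen, Podimata, Procaccia and Shah~\cite{CPPS} studied the ratio for linear regression. The closest earlier work is that of Huang, Pan, Mitzenmacher, Tambe and Chen~\cite{HPMTC}, who obtained tight bounds for that problem. Their randomized mechanism, for $d$ parameters, fits a determinantal sample of about $d/2$ agents exactly and applies least squares to the rest. Its ratio is below $2$ in every dimension.

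Both randomized mechanisms rely on linearity. In a subspace, an agent's influence on the projection is a public number, so it can be offset by satisfying her with a fixed probability. Under inequality constraints, her influence depends on which constraints bind, and hence on all the reports. She may be impossible to satisfy. Many agents may be cheap to satisfy one at a time, but impossible to satisfy together. To our knowledge, no ratio better than $n$ was known for general packing constraints.

\subsection{Our contribution}

Call $K\subseteq\R^n_+$ a \emph{packing set} if it is closed and convex and remains feasible when amounts are reduced. This covers every system $M\by\le\mathbf b$, $\by\ge0$ with nonnegative coefficients, every polymatroid, and the throughput region of every capacitated network.

\paragraph{Approximation}
Our main result (Theorem~\ref{thm:main}) is that \emph{there is an absolute constant $\alpha$ such that every packing set, in every dimension, has a randomized SP mechanism with miniSOS ratio at most $\alpha$.} As in~\cite{FW,HPMTC}, an agent's cost is her expected distance from her ideal value.

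The mechanism has two stages (Section~\ref{sec:mechanism}). The first adds to each report a gamble that usually wins but has a slightly negative mean, and projects the result onto the feasible set. The stakes of all the gambles are chosen by one convex program. We show that, as an agent's report grows, she is offered her full demand with probability at least $1/2$, except on a set of reports whose measure is bounded in terms of her own shadow price. We also show that a higher report never takes away much of what she was offered. The second stage reduces each agent's offer separately, so that truthful reporting is exactly optimal.

Offsetting an agent's influence by a chance of full satisfaction is the idea of~\cite{FW,HPMTC}. Discarding resources in place of payments appears in~\cite{HR,CGG}. Overshooting a report to deter exaggeration, and lotteries that equalize costs over an interval, appear in multi-facility location~\cite{Lu,FT}. The new ingredients are the optimized gambles and their analysis.

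\paragraph{Lower bounds}
For one divisible good, the optimal ratio of deterministic SP mechanisms, and of lotteries over them, is exactly $n$ (Section~\ref{sec:simplex}). The main theorem thus separates randomized from deterministic mechanisms by a factor of order $n$. No randomized SP mechanism has ratio below $2-6/n$, so the constant $3/2$ of~\cite{FW} does not carry over. These bounds are counterparts of the lower bounds for linear regression~\cite{CPPS,HPMTC}, and we include them for comparison.

\subsection{Open Problems}

The theorem does not cover all convex sets, because the second stage must be able to reduce one agent's amount on its own. In particular, it complements the results for lines and subspaces and does not contain them. We do not know whether every convex set has a constant ratio. Our constant is very large (the proof gives $\alpha<10^{200}$) and has not been optimized; nothing here rules out the value $2$. We make no claim about running time. It would also be interesting to replace the $2$-norm by other norms.

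\section{Model and Preliminaries}
\label{sec:model}

There are $n$ agents. Agent $i$ has an ideal amount $x_i\ge0$, and $\bx=(x_1,\dots,x_n)$ is the \emph{profile}. Inequalities between vectors and the positive part $v^+$ are taken coordinatewise. The norm $\|\cdot\|$ is Euclidean.

\begin{definition}
A \emph{packing set} is a nonempty closed convex set $K\subseteq\R_+^n$ such that $0\le\by'\le\by\in K$ implies $\by'\in K$.
\end{definition}

A \emph{randomized mechanism} $f$ maps each profile to a probability distribution over $K$. The cost of a distribution $Q$ to agent $i$ is $cost(Q,x_i)=\E_{\by\sim Q}|y_i-x_i|$. The mechanism is SP if
\[
cost(f(\bx),x_i)\le cost(f(x_i',x_{-i}),x_i)\qquad\text{for all }\bx,\ i\text{ and }x_i'.
\]
It is \emph{universally SP} if it is a fixed lottery over deterministic SP mechanisms. Let $\Opt(\bx)=\min_{\by\in K}\|\by-\bx\|^2$. The mechanism has \emph{ratio} at most $\alpha$ if $\E_{\by\sim f(\bx)}\|\by-\bx\|^2\le\alpha\,\Opt(\bx)$ for every $\bx$.

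It is convenient to allow negative coordinates in intermediate steps. The set $\Kd=\{v\in\R^n:v^+\in K\}$ is closed and convex, and contains $K$. Let $z(v)$ be the point of $\Kd$ nearest to $v$, and put
\[
r(v)=v-z(v),\qquad h(v)=\tfrac12\|r(v)\|^2 .
\]
The function $h$ is convex and differentiable, with gradient $r$ (see, e.g., \cite{BC}). The next lemma is proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:proj}
For all $v,v'\in\R^n$:
\begin{enumerate}
\item[(i)] $\ip{r(v)}{z(v)-c}\ge0$ for every $c\in\Kd$, and $\ip{r(v')-r(v)}{v'-v}\ge\|r(v')-r(v)\|^2$. In particular, $r$ is $1$-Lipschitz.
\item[(ii)] $r(v)\ge0$, so $h$ is nondecreasing in every coordinate. If $v_i\le0$, then $r_i(v)=0$.
\item[(iii)] If $v'$ is obtained by increasing $v_i$ by $\theta\ge0$, then both $z_i(v')-z_i(v)$ and $r_i(v')-r_i(v)$ lie in $[0,\theta]$, and
\[
\sum_{j\ne i}\big(r_j(v')-r_j(v)\big)^2\le\theta\,\big(z_i(v')-z_i(v)\big).
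\]
\end{enumerate}
\end{lemma}

\section{Randomized SP Mechanisms for Packing Sets}
\label{sec:mechanism}

Fix a packing set $K$. Proofs omitted from this section appear in Appendix~\ref{app:mechanism}. We use the absolute constants
\[
\mu=\tfrac1{25},\quad \eps=\tfrac1{400},\quad \eta=10^{-10},\quad H=10^4,\quad B=\frac{3H}{\eta},\quad \Lambda=8B,\quad \Gamma=2000\Lambda,\quad q=\frac{\eps}{2\Gamma^2}.
\]

\subsection{The offers}

Let $\beta=3+4\mu+4q\Gamma$, so that $3\le\beta\le3.2$. Let $\zeta_1,\dots,\zeta_n$ be independent, with
\[
\zeta_i=\begin{cases}
-\beta&\text{with probability }1/4\quad(\text{the \emph{low} role}),\\
1&\text{with probability }3/4-q\quad(\text{the \emph{high} role}),\\
1+\Gamma&\text{with probability }q\quad(\text{the \emph{rare} role}).
\end{cases}
\]
Then $\E\zeta_i=-\mu$ and $\E\zeta_i^2\le4$. Given \emph{stakes} $A\in\R^n$, agent $j$'s \emph{bid} is $x_j+A_j\zeta_j$. We write $\bx+A\zeta$ for the vector of bids.

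\begin{definition}
For $\bx\in\R^n$, the stakes $A=A(\bx)$ are the unique minimizer of the strongly convex function
\[
F(\bx,A)=\E\,h(\bx+A\zeta)+\frac\eps2\|A\|^2 .
\]
The \emph{offers} are $Z=z(\bx+A\zeta)$, the \emph{prices} are $P=r(\bx+A\zeta)$, and the \emph{mean prices} are $\lambda=\E P$.
\end{definition}

Thus $Z_j=x_j+A_j\zeta_j-P_j$. The stakes satisfy the first-order conditions
\begin{equation}\label{eq:foc}
\eps A_j=-\E[\zeta_jP_j]=\mu\lambda_j-\Cov(\zeta_j,P_j)\qquad(j=1,\dots,n).
\end{equation}
If an agent's price hardly depends on her own role, her stake is close to $16\lambda_j$. This is enough to carry her offer past her report most of the time. If her own gamble drives up her price, the program cuts her stake.

\begin{lemma}\label{lem:size}
For every $\bx\in\R_+^n$ we have $\E\|P\|^2\le\Opt(\bx)$. For every $\bx\in\R^n$ and every $j$ we have $\lambda_j/200\le A_j\le16\lambda_j$.
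\end{lemma}

To study incentives, fix an agent $i$ and the other reports $x_{-i}$, and let her report $t$ vary. We write $A(t)$ and $P(t)$ for the vectors of stakes and prices. We write $\lambda(t)$ and $Z(t)$ for \emph{her} mean price and offer. The useful part of her offer is
\[
\bar Z(t)=\min\{Z(t)^+,t\}.
\]

\begin{lemma}\label{lem:stable}
For all $t,t'$,
\begin{equation}\label{eq:stable}
\eps\|A(t')-A(t)\|^2+\E\|P(t')-P(t)\|^2\le(t'-t)\big(\lambda(t')-\lambda(t)\big).
\end{equation}
The function $\lambda$ is nondecreasing and $1$-Lipschitz, and $\lambda(0)=0$.
\end{lemma}

The next three lemmas give the properties of the offers that the second stage needs. The first says that an agent is usually offered her full demand, unless her mean price is about to rise.

\begin{lemma}\label{lem:flat}
If $\lambda\big(t+80\lambda(t)\big)\le(1+\eta)\lambda(t)$, then $\Pr[Z(t)\ge t]\ge1/2$.
\end{lemma}

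The second says that asking for more does not forfeit what was available for less. Its error term involves the price at the \emph{lower} report, even if the price at the higher report is far larger.

\begin{lemma}\label{lem:retain}
For all $0\le s\le t$ we have $\E\bar Z(t)\ge s-2002\,\lambda(s)$.
\end{lemma}

\begin{proofsketch}
Compare the low and high roles at report $t$ with a reference state in which the agent bids slightly less than $s$ and has no stake. Add four instances of the projection inequality. The weights are chosen so that the other agents' terms are controlled by~\eqref{eq:foc}, which leaves an inequality about agent $i$ alone. If her stake is small compared with the change in her bid, this inequality pays for the part of the offer that is wasted above $t$. If her stake is large, it bounds her retreat in the low role.
\end{proofsketch}

The third is the purpose of the rare role. An agent cannot receive a negative amount. Hence, when the mechanism first begins to serve her, it must overshoot her report substantially; otherwise slightly lower types would imitate her.

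\begin{lemma}\label{lem:seed}
Let $\tau>0$ satisfy $\lambda(\tau)\ge\tau/\Lambda$ and $\lambda(10\tau)\le10\tau/\Lambda$. Then $\Pr[Z(t)\ge5\tau]\ge q/2$ for every $t\in[\tau,5\tau]$.
\end{lemma}

\subsection{From offers to allocations}

Define the \emph{utility} of an amount $y$ to an agent with ideal amount $s$ as $s-|y-s|$. Receiving nothing has utility zero. Let $C=4\Lambda/q^2+B$.

\begin{proposition}\label{prop:menu}
Fix $i$ and $x_{-i}$. There is a function $u:\R_+\to\R_+$, and for every $t\ge0$ there is a random amount $y(t)$, determined by $Z(t)$ and independent auxiliary randomness, such that:
\begin{enumerate}
\item[(a)] $0\le y(t)\le Z(t)^+$;
\item[(b)] $s-\E|y(t)-s|\le u(s)$ for every $s\ge0$, with equality when $s=t$;
\item[(c)] $|y(t)-t|\le\big(t-\bar Z(t)\big)+2\big(t-u(t)\big)$ with probability one;
\item[(d)] $0\le t-u(t)\le C\lambda(t)$.
\end{enumerate}
\end{proposition}

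\begin{proofsketch}
Cut the range of reports wherever $\lambda$ crosses a power of $1+\eta$, and discard a margin proportional to $\lambda$ on each side of every cut. The margins form a geometric series, so only $O(\lambda(t))$ of $[0,t]$ is discarded. On the remaining reports, Lemma~\ref{lem:flat} lets us satisfy the agent with probability $1/2$. Her utility may then grow at rate one without attracting lower types. On the discarded reports we hold her utility constant, which Lemma~\ref{lem:retain} makes feasible. To avoid negative amounts, service begins with the overshoot of Lemma~\ref{lem:seed}, and the probability of satisfaction is raised to $1/2$ gradually.
\end{proofsketch}

\begin{mechanism}\label{mech:main}
Given $\bx$, compute the stakes $A(\bx)$, draw $\zeta$, and compute the offers $Z$. Give each agent $i$ the amount $y_i=y(x_i)$ that Proposition~\ref{prop:menu} defines for $i$ and $x_{-i}$.
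\end{mechanism}

\begin{theorem}\label{thm:main}
For every $n$ and every packing set $K\subseteq\R_+^n$, Mechanism~\ref{mech:main} always returns a point of $K$, is SP, and has miniSOS ratio at most the absolute constant $\alpha=16388+8C^2$.
\end{theorem}

\begin{proof}
By (a), $0\le\by\le Z^+\in K$, so $\by\in K$. By (b), an agent with ideal amount $s$ obtains utility $u(s)$ from reporting $s$, and at most $u(s)$ from any other report. So the mechanism is SP.

By Lemma~\ref{lem:size}, $x_i-\min\{Z_i^+,x_i\}\le P_i+\beta A_i\le P_i+64\lambda_i$. Together with (c) and (d), this gives
\[
\E(y_i-x_i)^2\le4\,\E P_i^2+4\cdot64^2\lambda_i^2+8C^2\lambda_i^2\le\alpha\,\E P_i^2 .
\]
Sum over $i$ and use $\E\|P\|^2\le\Opt(\bx)$.
\end{proof}

The bound is uniform in $K$. Rescaling the coordinates therefore extends it to $\sum_iw_i(y_i-x_i)^2$, for any public weights $w_i>0$.

\section{SP Mechanisms for One Divisible Good}
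\label{sec:simplex}

In this section $K=\{\by\ge0:\sum_iy_i\le1\}$. The proofs appear in Appendix~\ref{app:simplex}.

\subsection{Deterministic mechanisms}

\begin{theorem}\label{thm:det}
Every universally SP mechanism for $K$, and in particular every deterministic SP mechanism, has ratio at least $n$.
\end{theorem}

The mechanism of~\cite{DFP} matches this bound. A mechanism that runs a universally SP rule with probability $1/2$, as the parameterized boomerang mechanisms of~\cite{FW} do, therefore has ratio at least $n/2$ on $K$.

\subsection{Randomized mechanisms}

\begin{theorem}\label{thm:rand}
Every randomized SP mechanism for $K$ has ratio at least $2-6/n$.
\end{theorem}

\appendix

\section{Missing proofs in Section~\ref{sec:model}}
\label{app:model}

\begin{proof}[ of Lemma~\ref{lem:proj}]
(i) The first inequality is the optimality condition for the nearest point of a convex set. Applying it at $v$ and at $v'$ gives
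\begin{equation}\label{eq:mono}
\ip{r(v')-r(v)}{z(v')-z(v)}\ge0 .
\end{equation}
Substituting $z=v-r$ gives the second inequality.

(ii) Decreasing one coordinate of $z(v)$ keeps it in $\Kd$, so (i) gives $r(v)\ge0$. Suppose $v_i\le0$ and $r_i(v)>0$. Then $z_i(v)<0$, and replacing $z_i(v)$ by $0$ gives a point $c\in\Kd$ with $\ip{r(v)}{z(v)-c}<0$. This contradicts (i).

(iii) Let $dz$ and $dr$ be the increments of $z$ and $r$. Then $dz_j=-dr_j$ for $j\ne i$, and $dz_i+dr_i=\theta$. By~\eqref{eq:mono}, $dr_i\,dz_i\ge\sum_{j\ne i}dr_j^2\ge0$. Hence $dr_i$ and $dz_i$ both lie in $[0,\theta]$, and the stated bound follows.
\end{proof}

\section{Missing proofs in Section~\ref{sec:mechanism}}
\label{app:mechanism}

\begin{proof}[ of Lemma~\ref{lem:size}]
We have $\E\|P\|^2\le2F(\bx,A(\bx))\le2F(\bx,0)\le\Opt(\bx)$.

Let $\zeta_j'$ be an independent copy of $\zeta_j$, and let $P_j'$ be the price when it replaces $\zeta_j$. By Lemma~\ref{lem:proj}(iii), $P_j-P_j'$ is $A_j(\zeta_j-\zeta_j')$ times a number in $[0,1]$. Hence
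\[
\Cov(\zeta_j,P_j)=\tfrac12\E[(\zeta_j-\zeta_j')(P_j-P_j')]=\theta A_j\quad\text{for some }\theta\in[0,4].
\]
By~\eqref{eq:foc}, $A_j=\mu\lambda_j/(\eps+\theta)$, which lies in $[\lambda_j/200,\,16\lambda_j]$.
\end{proof}

\begin{proof}[ of Lemma~\ref{lem:stable}]
Apply Lemma~\ref{lem:proj}(i) to the two bid vectors and take expectations. This gives
\[
\E\|P(t')-P(t)\|^2\le(t'-t)\big(\lambda(t')-\lambda(t)\big)+\sum_j\big(A_j(t')-A_j(t)\big)\,\E\big[\zeta_j(P_j(t')-P_j(t))\big].
\]
By~\eqref{eq:foc}, the last sum equals $-\eps\|A(t')-A(t)\|^2$, which proves~\eqref{eq:stable}. The left side of~\eqref{eq:stable} is at least $(\lambda(t')-\lambda(t))^2$, so $\lambda$ is nondecreasing and $1$-Lipschitz.

At $t=0$, minimize $F$ subject to $A_i=0$. Then $P_i=0$ by Lemma~\ref{lem:proj}(ii), so~\eqref{eq:foc} holds for $i$ as well. This restricted minimizer is therefore $A(0)$, and $\lambda(0)=0$.
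\end{proof}

\paragraph{Notation.}
For a report $t$, let $a=A_i(t)\ge0$ and $w=(1+\beta)a\le5a$. Let $(z^L,P^L)$, $(z^H,P^H)$ and $(z^R,P^R)$ be the offer and price vectors when agent $i$ has the low, high and rare role. They are functions of $\zeta_{-i}$. Put
\[
D=P_i^H-P_i^L,\qquad J=z_i^H-z_i^L,\qquad W=z_i^R-z_i^H .
\]
By Lemma~\ref{lem:proj}(iii), $D,J\ge0$ and $D+J=w$. Also, both $W$ and $P_i^R-P_i^H$ lie in $[0,\Gamma a]$, and $\E P_i^L\le\lambda(t)$.

\begin{proof}[ of Lemma~\ref{lem:flat}]
Write $\lambda=\lambda(t)$. If $\lambda=0$, then $a=0$ and $P_i=0$, so $Z(t)=t$. Assume $\lambda>0$, and let $t'=t+w\le t+80\lambda$. By the hypothesis, the right side of~\eqref{eq:stable} is at most $\gamma^2$, where $\gamma=\sqrt{80\eta}\,\lambda$.

Compare the high role at $t$ with the low role at $t'$. Agent $i$'s two bids differ by $\beta(A_i(t')-a)$, and agent $j$'s differ by $\zeta_j(A_j(t')-A_j(t))$. Since $r$ is $1$-Lipschitz,
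\[
\E\big|P_i^H(t)-P_i^L(t')\big|\le4\|A(t')-A(t)\|\le4\gamma/\sqrt\eps=80\gamma .
\]
The low role has probability $1/4$, so~\eqref{eq:stable} also gives $\E|P_i^L(t')-P_i^L(t)|\le2\gamma$. Hence $\E D\le82\gamma\le\mu\lambda/2$.

Because $P_i^L$ is independent of $\zeta_i$,
\begin{align*}
\Cov(\zeta_i,P_i)&=\E\big[(\zeta_i+\mu)(P_i-P_i^L)\big]\\
&\le(1+\mu)(\tfrac34-q)\,\E D+q(1+\Gamma+\mu)(\E D+\Gamma a)\le\E D+\eps a .
\end{align*}
Now~\eqref{eq:foc} yields $2\eps a\ge\mu\lambda/2$, that is, $a\ge4\lambda$. By Markov's inequality, $\Pr[P_i>a]\le1/4$. So with probability at least $1/2$ we have both $\zeta_i\ge1$ and $P_i\le a$, and then $Z(t)\ge t$.
\end{proof}

\begin{proof}[ of Lemma~\ref{lem:retain}]
Let $\ell=\lambda(s)$, $s_0=s-2000\ell$ and $\Delta=t-s_0$. We show that $\E\min\{Z(t),t\}\ge s_0-2\ell$, which suffices. If $\Delta=0$, then $\lambda(t)=0$ and $Z(t)=t$. So assume $\Delta>0$.

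\medskip\noindent\emph{Step 1: a reference state.}
For a report $\sigma\in\R$, let $V(\sigma)$ be the minimum of $F$, and let $G(\sigma)\ge V(\sigma)$ be its minimum subject to $A_i=0$. Let $A^\circ$ attain $G(s_0)$, and let $z^\circ,P^\circ$ be the corresponding offers and prices. They depend only on $\zeta_{-i}$, and they satisfy~\eqref{eq:foc} for all $j\ne i$. We claim that
\begin{equation}\label{eq:ref}
\E P_i^\circ\le2\ell .
\end{equation}
If $\ell=0$, then $A_i(s)=0$, so $A^\circ=A(s)$ and the claim holds. Suppose $\ell>0$. Since $F$ is jointly convex, $\ell$ is a subgradient of $V$ at $s$, and $\E P_i^\circ$ is a subgradient of $G$ at $s_0$. Hence $G(s_0)\ge V(s_0)\ge V(s)-2000\ell^2$. At report $s$, each of agent $i$'s bids is at least $s-64\ell\ge s_0+1000\ell$. As $h$ is nondecreasing, $G(s_0+1000\ell)\le V(s)$. Therefore $1000\ell\cdot\E P_i^\circ\le2000\ell^2$, which is~\eqref{eq:ref}.

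\medskip\noindent\emph{Step 2: eliminating the other agents.}
For $\rho\in\{L,H\}$, write $dz^\rho=z^\rho-z^\circ$ and $dP^\rho=P^\rho-P^\circ$, where the roles refer to report $t$. For every $\zeta_{-i}$,
\begin{align}
&\tfrac14\ip{dP^L}{dz^L}+\tfrac34\ip{dP^H}{dz^H}+\tfrac34\ip{dP^L}{z^L-z^H}\label{eq:four}\\
&\quad=\tfrac14\ip{P^L}{z^L-z^\circ}+\tfrac34\ip{P^L}{z^L-z^H}+\tfrac34\ip{P^H}{z^H-z^\circ}+\ip{P^\circ}{z^\circ-z^L}\ \ge\ 0,\nonumber
\end{align}
by Lemma~\ref{lem:proj}(i). For $j\ne i$, let $d_j=A_j(t)-A_j^\circ$, so that $dz_j^\rho=d_j\zeta_j-dP_j^\rho$. Coordinate $j$ contributes to the left side of~\eqref{eq:four} the amount
\[
d_j\zeta_j\big(\tfrac14dP_j^L+\tfrac34dP_j^H\big)-\Big[(dP_j^L)^2-\tfrac34dP_j^LdP_j^H+\tfrac34(dP_j^H)^2\Big].
\]
The bracket is nonnegative. By~\eqref{eq:foc} in both states, the first term has expectation
\[
-\eps d_j^2-q\,d_j\,\E[\zeta_j(P_j^R-P_j^H)].
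\]
Let $N^2=\E\sum_{j\ne i}(P_j^R-P_j^H)^2$. Lemma~\ref{lem:proj}(iii) gives $N^2\le\Gamma a\,\E W$. By Cauchy--Schwarz, the total expected contribution of the coordinates $j\ne i$ is at most
\[
-\eps\|d\|^2+2q\|d\|N\le\frac{q^2N^2}{\eps}\le\kappa a\,\E W,\qquad\text{where }\kappa=\frac{q^2\Gamma}{\eps}=\frac q{2\Gamma}.
\]
For coordinate $i$, put $U=dz_i^L$. Then $dP_i^L=\Delta-\beta a-U$, $dz_i^H=U+J$ and $dP_i^H=dP_i^L+D$. Substituting in~\eqref{eq:four}, we obtain
\begin{equation}\label{eq:key}
\E\big[(\Delta-\beta a-U)U\big]+\tfrac34\E\big[D(U+J)\big]\ \ge\ -\kappa a\,\E W .
\end{equation}

\medskip\noindent\emph{Step 3: the case $a\le\Delta/20$.}
Here $w\le\Delta/4$. Using $D=w-J$ and $-\frac34JU\le\frac14U^2+\frac9{16}J^2$, we get
\[
\tfrac34D(U+J)\le\tfrac34wU+\tfrac14U^2+\tfrac34wJ .
\]
Let $\Delta'=\Delta-\beta a+\frac34w=\Delta-(\beta-3)a/4$, which lies in $[0.9\Delta,\Delta]$. Then~\eqref{eq:key} gives $\Delta'\,\E U\ge\frac34\E U^2-\frac34w\,\E J-\kappa a\,\E W$. Hence
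\begin{equation}\label{eq:EU}
\E U\ge\frac{3}{4\Delta}\E U^2-\frac14\E J-\kappa\,\E W .
\end{equation}
Let $m(\xi)=\min\{\xi,\Delta\}$, and note that $m(\xi)\ge\xi-\xi^2/(4\Delta)$ for all real $\xi$. Since $(U+J)^2\le2U^2+2J^2$ and $J^2\le\Delta J/4$,
\[
\tfrac14m(U)+\tfrac34m(U+J)\ge U+\tfrac12J-\frac{U^2}{2\Delta}.
\]
Put $X=m(U+J+W)-m(U+J)\ge0$. Averaging over the three roles and using~\eqref{eq:EU},
\[
\E\,m\big(Z(t)-z_i^\circ\big)=\E\Big[\tfrac14m(U)+\tfrac34m(U+J)+qX\Big]\ge\E\Big[\frac{U^2}{4\Delta}+qX-\kappa W\Big].
\]
The last integrand is nonnegative. Indeed, if $U\le\Delta/4$, then $U+J\le\Delta/2$, so $X\ge\min\{W,\Delta/2\}\ge W/\Gamma$ and $qX\ge\kappa W$. If $U>\Delta/4$, then $U^2/(4\Delta)>\Delta/64\ge qa/2\ge\kappa W$.

Finally, $z_i^\circ+\Delta\le t$, so $\min\{Z(t),t\}\ge z_i^\circ+m(Z(t)-z_i^\circ)$. By~\eqref{eq:ref}, $\E z_i^\circ\ge s_0-2\ell$. This settles the case.

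\medskip\noindent\emph{Step 4: the case $a>\Delta/20$.}
Let $\pi=\E P_i^L$. In the high and rare roles, $\zeta_i\ge1$ and $P_i-P_i^L\ge D$. So~\eqref{eq:foc} gives $\eps a\le\mu\pi-\frac34\E D$, and thus
\[
\tfrac34\E D\le\mu\pi,\qquad \pi\ge a/16>\Delta/320\ge6\ell .
\]
By Lemma~\ref{lem:stable}, also $\pi\le\lambda(t)\le\ell+t-s\le\Delta<20a$. Let $\pi'=\E\,dP_i^L=\Delta-\beta a-\E U$. By~\eqref{eq:ref}, $\pi'\ge\pi-2\ell\ge\pi/2$.

The first term of~\eqref{eq:key} equals $\pi'\,\E U-\Var\,U$. For the second term, we use
\[
\tfrac34\E[DU]\le\tfrac34\E D\cdot\E U+\Var\,U+\tfrac9{64}\E D^2
\qquad\text{and}\qquad
\tfrac9{64}D^2+\tfrac34DJ\le\tfrac34wD .
\]
It follows that
\[
\big(\pi'+\tfrac34\E D\big)\E U\ge-\tfrac34w\,\E D-\kappa\Gamma a^2\ge-5\mu a\pi-8qa\pi\ge-6\mu a\pi .
\]
Hence $\E U\ge-12\mu a$, that is, $\beta a+\pi'\le\Delta+12\mu a$.

The shortfall $(t-Z(t))^+$ equals $\beta a+P_i^L$ in the low role, and is at most $P_i^L+D$ in the other roles. Therefore
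\[
\E(t-Z(t))^+\le\pi+\tfrac14\beta a+\mu\pi\le\Delta+2\ell-\tfrac34\beta a+32\mu a\le\Delta+2\ell .
\]
So $\E\min\{Z(t),t\}\ge t-\Delta-2\ell=s_0-2\ell$.
\end{proof}

\begin{proof}[ of Lemma~\ref{lem:seed}]
By Lemma~\ref{lem:size}, $A_i(t)\ge\tau/(200\Lambda)$. So at report $t$ the agent's rare bid is at least $10\tau$. At report $10\tau$ her low bid is $\sigma=10\tau-\beta A_i(10\tau)$, which lies in $[9\tau,10\tau]$.

Let $v$ be the bid vector in which agent $i$ bids $\sigma$ and each other agent bids $x_j+A_j(t)\zeta_j$. Compare $v$ with the low role at report $10\tau$. Since $r$ is $1$-Lipschitz, \eqref{eq:stable} gives
\[
\E\,r_i(v)\le\lambda(10\tau)+2\|A(10\tau)-A(t)\|\le\frac{10\tau}{\Lambda}+\frac{400\tau}{\sqrt\Lambda}\le2\tau .
\]
So with probability at least $1/2$ over $\zeta_{-i}$, we have $z_i(v)=\sigma-r_i(v)\ge5\tau$. By Lemma~\ref{lem:proj}(iii), $z_i^R\ge z_i(v)$ at report $t$. The rare role is independent of $\zeta_{-i}$ and has probability $q$.
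\end{proof}

\begin{proof}[ of Proposition~\ref{prop:menu}]
Write $q_0=q/2$, and let $|\cdot|$ denote Lebesgue measure when applied to sets.

\medskip\noindent\emph{Step 1: good reports.}
For $k\in\mathbb Z$, let $\ell_k=(1+\eta)^k$. Let $t_k$ be the least $t$ with $\lambda(t)\ge\ell_k$, or $\infty$ if there is none. Define
\[
S=\{t\ge0:\lambda(t)=0\}\ \cup\bigcup_{k:\,t_k<\infty}\{t\in\R:\ t_k+H\ell_k\le t\le t_{k+1}-H\ell_k\}.
\]
The set $S$ contains $0$. It is closed, since the intervals can accumulate only at the right end of the zero set of $\lambda$. Summing a geometric series,
\begin{equation}\label{eq:bad}
\big|[0,t]\setminus S\big|\le\sum_{\ell_k\le\lambda(t)}2H\ell_k\le B\lambda(t).
\end{equation}
We claim that for $b\in S$ and $t\ge b$, at least one of the following holds:
\begin{equation}\label{eq:alt}
\E\bar Z(t)\ge b,\qquad\text{or}\qquad
\Pr[\bar Z(t)=t]\ge\tfrac12\ \text{ and }\ t-\E\bar Z(t)\le\big|[0,b]\setminus S\big| .
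\end{equation}
If $\lambda(b)=0$, the first alternative follows from Lemma~\ref{lem:retain}. Otherwise $b$ lies in the $k$th interval for some $k$, and $|[0,b]\setminus S|\ge H\ell_k$. Put $s=b+H\ell_k/2$. On $[b,s]$ we have $\ell_k\le\lambda\le\ell_{k+1}\le2\ell_k$, so $2002\lambda\le H\ell_k/2$ there.

If $t\ge s$, Lemma~\ref{lem:retain} gives $\E\bar Z(t)\ge s-2002\lambda(s)\ge b$. If $t<s$, then $t+80\lambda(t)\le t_{k+1}$, so Lemma~\ref{lem:flat} applies. Moreover $t-\E\bar Z(t)\le2002\lambda(t)\le H\ell_k$ by Lemma~\ref{lem:retain}. This proves~\eqref{eq:alt}.

\medskip\noindent\emph{Step 2: episodes.}
An \emph{episode} is a connected component $I=(\tau,\tau')$ of the open set $\{t>0:\Lambda\lambda(t)<t\}$ such that $\tau'\ge10\tau$. We allow $\tau=0$ and $\tau'=\infty$. If $\tau>0$, then $\lambda(\tau)=\tau/\Lambda$, so Lemma~\ref{lem:seed} applies. By~\eqref{eq:bad},
\begin{equation}\label{eq:dense}
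\big|[0,t]\setminus S\big|\le t/8\qquad\text{for all finite }t\in[\tau,\tau'].
\end{equation}
Fix an episode. Define the nondecreasing function
\[
p(t)=\min\Big\{\tfrac12,\ q_0\max\big\{1,\sqrt{t/(4\tau)}\big\}\Big\},
\]
with $p\equiv1/2$ if $\tau=0$. Let $g(t)=2p(t)$ for $t\in[\tau,4\tau]\cup(S\cap(4\tau,\tau'))$, and let $g(t)=0$ otherwise. Put $u_I(t)=\int_0^tg$. Steps 3 and 4 construct amounts $y_I(t)$ that satisfy (a), (b) and (c) with $u_I$ in place of $u$. We will use the identity
\begin{equation}\label{eq:util}
s-|y-s|=y-2(y-s)^+ .
\end{equation}

\medskip\noindent\emph{Step 3: reports $t\le2\tau$.}
For $t\le\tau$, let $y_I(t)=0$. Then (a)--(c) are immediate.

For $\tau<t\le2\tau$, use Lemma~\ref{lem:seed} and the auxiliary randomness to choose an event of probability exactly $q_0$ on which $Z(t)\ge5\tau$. Let $y_I(t)=2\tau$ on this event, and $y_I(t)=0$ otherwise. The expected utility to type $s$ is $2q_0(\min\{s,2\tau\}-\tau)$. This is at most $u_I(s)$, with equality at $s=t$. Also $|y_I(t)-t|\le t\le2(t-u_I(t))$. So (a)--(c) hold.

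\medskip\noindent\emph{Step 4: reports $t>2\tau$.}
If $t\le4\tau$, let $b=t$. Otherwise let $b$ be the largest element of $\{4\tau\}\cup\big(S\cap[4\tau,\min\{t,\tau'\}]\big)$. In both cases $u_I(t)=u_I(b)$. Abbreviate $\hat u=u_I(b)$, $\hat p=p(b)$ and $Y=\bar Z(t)$.

First we show that
\begin{equation}\label{eq:floor}
\hat p\,b\le\hat u\le b .
\end{equation}
The upper bound holds because $g\le1$. If $b\le4\tau$, then $\hat u=2q_0(b-\tau)$ and $b\ge2\tau$, which gives the lower bound. If $b>4\tau$, we use~\eqref{eq:dense} and the fact that the derivative of $\sigma p(\sigma)$ is at most $\frac32p(\sigma)$ almost everywhere:
\[
\hat u\ge6q_0\tau+\int_{4\tau}^b2p(\sigma)\,d\sigma-\frac{\hat p\,b}{4}
\ge6q_0\tau+\frac43\big(\hat p\,b-4q_0\tau\big)-\frac{\hat p\,b}{4}\ge\hat p\,b .
\]

Next we show that at least one of the following holds:
\begin{equation}\label{eq:alt2}
\E Y\ge b,\qquad\text{or}\qquad\Pr[Y=t]\ge\hat p\ \text{ and }\ t-\E Y\le b-\hat u .
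\end{equation}
Suppose $b>4\tau$. Then $b\in S$. By~\eqref{eq:dense}, $u_I(4\tau)=6q_0\tau\le|S\cap[0,4\tau]|$, and so $\hat u\le|S\cap[0,b]|$. Thus~\eqref{eq:alt2} follows from~\eqref{eq:alt}.

Suppose $b\le4\tau$. If $\tau=0$, then $b=0$ and the first alternative holds. If $\tau>0$, then $2002\lambda(5\tau)\le\tau$. For $t\ge5\tau$, Lemma~\ref{lem:retain} gives $\E Y\ge4\tau\ge b$. For $t<5\tau$, Lemma~\ref{lem:seed} gives $\Pr[Y=t]\ge q_0=\hat p$, and Lemma~\ref{lem:retain} gives $t-\E Y\le\tau\le b-\hat u$. This proves~\eqref{eq:alt2}.

Choose an event $\mathcal E$ of probability $\hat p$. Under the first alternative, let it be independent of $Y$. Under the second, let it be contained in $\{Y=t\}$. In both cases
\[
\E[Y\mid\mathcal E]\ge b\qquad\text{and}\qquad\hat p\,b+\E[Y\mathbf 1_{\mathcal E^c}]\ge\hat u .
\]
(The last left-hand side is at least $b$ in the first case, and at least $\hat u+(1-\hat p)(t-b)$ in the second.) Together with~\eqref{eq:floor}, this shows that there are constants $\theta_1,\theta_2\in[0,1]$ for which
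\[
y=y_I(t)=\theta_1Y\mathbf 1_{\mathcal E}+\theta_2Y\mathbf 1_{\mathcal E^c}
\qquad\text{satisfies}\qquad\E[y\mid\mathcal E]=b,\quad\E y=\hat u .
\]

Property (a) is clear. For (b), use~\eqref{eq:util}. Since $y\le t$, type $t$ has utility $\hat u=u_I(t)$. A type $s\ge b$ has utility at most $\hat u\le u_I(s)$. For a type $s<b$, we have $\E(y-s)^+\ge\hat p(b-s)$, and $g\le2\hat p$ on $[0,b]$. So her utility is at most $\hat u-2\hat p(b-s)\le u_I(s)$.

For (c), note that $Y\le t$. Hence
\[
(1-\theta_1)t\le t-b\le t-\hat u,\qquad
(1-\theta_2)t\le\E[t-y\mid\mathcal E^c]\le\frac{t-\hat u}{1-\hat p}\le2(t-\hat u).
\]
Therefore $0\le t-y\le(t-Y)+2(t-\hat u)$.

\medskip\noindent\emph{Step 5: combining the episodes.}
Let $u(t)$ be the supremum of $0$ and the numbers $u_I(t)$. If $u(t)>0$, the supremum is attained. Indeed, an episode with $u_I(t)\ge\xi>0$ has $\tau<t$ and $\tau'\ge\xi$, and hence has length at least $0.9\xi$. Episodes are disjoint, so there are only finitely many such episodes.

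Let $y(t)=y_I(t)$ for the leftmost episode attaining $u(t)$, and let $y(t)=0$ if $u(t)=0$. Properties (a) and (c) are inherited. So is (b), because $u_I\le u$ for every $I$ and $u\ge0$.

It remains to prove (d). Clearly $u(t)\le t$. If $t\le10\Lambda\lambda(t)$, then (d) holds because $C\ge10\Lambda$. Otherwise $t$ lies in a component $I=(\tau,\tau')$ of $\{\sigma>0:\Lambda\lambda(\sigma)<\sigma\}$. Here $\tau=\Lambda\lambda(\tau)\le\Lambda\lambda(t)<t/10$, so $I$ is an episode. Its function $g$ equals $1$ on $S\cap(\tau/q_0^2,t]$. By~\eqref{eq:bad},
\[
t-u(t)\le t-u_I(t)\le\frac{\tau}{q_0^2}+B\lambda(t)\le C\lambda(t).
\]
\end{proof}

\section{Missing proofs in Section~\ref{sec:simplex}}
\label{app:simplex}

Both proofs use the same averaging argument. Consider a mechanism with finite ratio $\alpha$. By a change of units, we may take the supply to be a large integer $M$. For an integer $s\ge0$, let $\Omega_s$ be the set of nonnegative integer profiles with $\sum_ix_i=M+s$. Let $\E_s$ denote expectation over a uniform $\bx\in\Omega_s$ and over the mechanism. Write $\delta=\bx-\by$, so that $\sum_i\delta_i\ge s$.

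Below, $o(1)$ refers to $M\to\infty$ with $n$ and $s$ fixed. On $\Omega_s$ we always have $\Opt\le s^2$. All but an $o(1)$ fraction of the profiles have every coordinate at least $s$, and for these $\Opt=s^2/n$. Hence
\begin{equation}\label{eq:avg1}
\E_s\|\delta\|^2\le\alpha s^2/n+o(1).
\end{equation}
Let $\varphi(\xi)$ be $|\xi|$ or $\xi^2$, and suppose that no agent can reduce the expectation of $\varphi(x_i-y_i)$ by misreporting. In particular, an agent with ideal amount $x_i-1$ does not gain by reporting $x_i$. Decreasing $x_i$ by one is a bijection from all but an $o(1)$ fraction of $\Omega_s$ onto $\Omega_{s-1}$, and the expected costs are bounded independently of $M$. So $T(s)=\E_s\sum_i\varphi(\delta_i)$ satisfies
\begin{equation}\label{eq:avg2}
T(s-1)\le\E_s\sum_i\varphi(\delta_i-1)+o(1)\qquad(s\ge1).
\end{equation}

\begin{proof}[ of Theorem~\ref{thm:det}]
A deterministic SP mechanism is also SP for squared distance, and hence so is any lottery over such mechanisms. With $\varphi(\xi)=\xi^2$, inequality~\eqref{eq:avg2} gives $T(s)\ge T(s-1)+2s-n-o(1)$. Summing, $T(s)\ge s^2-ns-o(1)$. By~\eqref{eq:avg1}, $\alpha\ge n(1-n/s)$. Let $s\to\infty$.
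\end{proof}

\begin{proof}[ of Theorem~\ref{thm:rand}]
Take $\varphi(\xi)=|\xi|$, and let $j(s)=\E_s\#\{i:\delta_i\ge1\}$. Since $|\xi-1|\le|\xi|+1-2\cdot\mathbf 1_{\xi\ge1}$, inequality~\eqref{eq:avg2} gives
\[
2j(s)\le n+T(s)-T(s-1)+o(1).
\]
By~\eqref{eq:avg1}, $T(s)\le\sqrt\alpha\,s+o(1)$. Fix an integer $m>n$ and sum over $m<s\le2m$. Some $s$ in this range has $j(s)\le n/2+\sqrt\alpha+o(1)$.

The coordinates with $\delta_i\ge1$ sum to at least $s-n$. By Cauchy--Schwarz,
\[
(s-n)^2\le j(s)\,\E_s\|\delta\|^2\le\Big(\frac12+\frac{\sqrt\alpha}{n}\Big)\alpha s^2+o(1).
\]
Letting $M\to\infty$ and then $m\to\infty$ gives $\alpha\,(1/2+\sqrt\alpha/n)\ge1$. If $\alpha\le2$, this implies $\alpha\ge2/(1+2\sqrt2/n)\ge2-6/n$.
\end{proof}

\end{document}
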